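\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Uniqueness of extremal functions on lattice graphs]{Uniqueness and stability of extremal functions for discrete Sobolev inequalities on lattice graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the extremal functions of the discrete Sobolev inequality
\[
\|u\|_{\ell^q}\le C\|u\|_{D^{1,2}},\qquad u\in D^{1,2}(\Z^N),
\]
in the whole range where it holds, namely $N\ge3$ and $q\ge2^*=\frac{2N}{N-2}$. We prove that the extremal function is unique up to translations and constant multiples, has all the symmetries of the lattice about a vertex, and is nondegenerate. A stability inequality with the optimal exponent follows.
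\end{abstract}

\maketitle

\section{Introduction}

For $N\ge3$, the best constant in the classical Sobolev inequality $S_c\|u\|_{2^*}^2\le\int_{\mathbb R^N}|\nabla u|^2$ is
\[
S_c=\pi N(N-2)\bigl(\Gamma(N/2)/\Gamma(N)\bigr)^{2/N},
\]
by Aubin \cite{A} and Talenti \cite{T}. The extremal functions are the multiples, translates and dilates of a single function. Bianchi and Egnell \cite{BE} showed that the deficit in the inequality controls the squared distance to this family.

On the lattice graph $\Z^N$, the inequality $\|u\|_q\le C\|u\|_{D^{1,p}}$ holds for $1\le p<N$ and $q\ge p^*=\frac{Np}{N-p}$. Hua and Li \cite[Theorem 1]{HL} proved that for $q>p^*$ every minimizing sequence has, after translations, a subsequence converging to an extremal function. He and Ji \cite[Theorem 1.8]{HJ} obtained an extremal function for $p=2$, $q=2^*$. Garay and Novoa \cite{GN} found positive solutions of the Lane--Emden equation even for $q$ slightly below $2^*$. Sharp inequalities for $p=1$ were studied by Shi and Yu \cite{SY}.

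For $p=2$ these results do not say how many extremal functions there are. There are no dilations on $\Z^N$, and no reduction to an ordinary differential equation. The rearrangement of Hajaiej, Han and Hua \cite{HHH} gives monotonicity along an ordering of each line, but does not distinguish a function centered at a vertex from one centered on an edge. Both types occur among solutions of discrete nonlinear Schr\"odinger equations \cite{JW}.

We classify the extremal functions for $p=2$. Put
\[
E(u)=\sum_{\{x,y\}:\,x\sim y}(u(x)-u(y))^2=\tfrac12\|u\|^2_{D^{1,2}},\qquad S=\inf_{u\ne0}\frac{E(u)}{\|u\|_q^2},
\]
and $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$. A function is \emph{symmetric} if it is invariant under all permutations and sign changes of the coordinates.

\begin{thm}\label{thm:main}
For $N\ge3$ and $q\ge2^*$ there is a positive symmetric function $U\in D^{1,2}(\Z^N)$ with $\|U\|_q=1$ such that the minimizers for $S$ are exactly the functions $\lambda U(\cdot-z)$, $\lambda\ne0$, $z\in\Z^N$. Moreover, the only solution $\phi\in D^{1,2}(\Z^N)$ of
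\begin{equation}\label{eq:lin}
-\Delta\phi=(q-1)SU^{q-2}\phi
\end{equation}
is $\phi=0$.
\end{thm}

\begin{thm}\label{thm:stab}
For $N\ge3$ and $q\ge2^*$ there is $C=C(N,q)>0$ such that, for all $f\in D^{1,2}(\Z^N)$,
\[
C\inf_{\lambda,z}E\bigl(f-\lambda U(\cdot-z)\bigr)\le E(f)-S\|f\|_q^2\le\inf_{\lambda,z}E\bigl(f-\lambda U(\cdot-z)\bigr).
\]
\end{thm}

\begin{rem*}
(1) For $p=2$, Theorem \ref{thm:stab} turns the compactness theorem of \cite{HL} into a quantitative statement. The whole minimizing sequence converges up to translations and signs, and the limit does not depend on the sequence.

(2) At $q=2^*$ no dilation mode survives, in contrast with $\mathbb R^N$.

(3) Uniqueness for $p\ne2$ is not proved here.
\end{rem*}

Since a nonzero solution of $-\Delta u=|u|^{q-2}u$ satisfies $E(u)=\|u\|_q^q$, we have the following corollary.

\begin{cor}
For $N\ge3$ and $q\ge2^*$, the positive solutions of $\Delta u+u^{q-1}=0$ with least energy in $D^{1,2}(\Z^N)$ are the translates of $S^{1/(q-2)}U$.
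\end{cor}

The proof considers the probability measure $u^q$ of a minimizer. In low dimensions one vertex carries most of the mass, and a maximum principle on sets of small mass, in the spirit of \cite{BN}, gives uniqueness. This cannot work in high dimensions, where the measure resembles a product measure and has only small atoms. There we use an entropy inequality to reduce the Sobolev quotient to a problem on $\Z$, and show that two symmetric almost minimizers must overlap. A second minimizer, or a solution of \eqref{eq:lin}, would produce two that overlap too little. Tensorizing by Jensen's inequality and subadditivity of entropy is a familiar idea for logarithmic Sobolev inequalities, see \cite{BLM,ES}. What we need in addition are remainder terms for symmetric measures.

Covering every dimension requires explicit constants. The numerical inequalities below concern explicit elementary functions, and reduce to inequalities in one variable.

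Section 2 contains the basic estimates. In Section 3 we prove symmetry and treat $N\le6$. Section 4 contains the entropy inequalities. The proofs of the theorems are completed in Sections 5 and 6.

\section{Preliminary}

We write
\[
r=2^*,\qquad \delta=1-\frac2q\ge\frac2N,\qquad q'=\frac q{q-1},\qquad \Sigma=\frac{8S_c}{\pi^2}.
\]
Stirling's formula gives $\Sigma\ge\frac{4e}{\pi}(N-2)2^{1/N}$.

Let $G$ be the Green function, $-\Delta G=1_{\{0\}}$. Let $\gamma=G(e_1)/G(0)$ be the return probability of the simple random walk. Testing with $G$ gives
\[
S\le1/G(0)=2N(1-\gamma)\le2N-1 .
\]
For $N=3,\dots,8$ the values of $\gamma$ are, to six decimals \cite[Section 5.9]{F},
\[
0.340537,\quad0.193202,\quad0.135178,\quad0.104715,\quad0.085845,\quad0.072913 .
\]
In particular $1/G(0)<\Sigma$ for all $N\ge3$.

A minimizer has constant sign by the maximum principle. From now on minimizers are normalized by $u>0$ and $\|u\|_q=1$. Then $-\Delta u=Su^{q-1}$, and $\mu=u^q$ is a probability measure. For $s>\frac12$ and $a,b\ge0$,
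\begin{equation}\label{eq:sv}
(a^s-b^s)^2\le\frac{s^2}{2s-1}(a-b)(a^{2s-1}-b^{2s-1}).
\end{equation}
Consequently $u^s\in D^{1,2}$ and
\begin{equation}\label{eq:power}
E(u^s)\le\frac{s^2}{2s-1}\,S\sum u^{q-2}u^{2s}.
\end{equation}
For $s<1$, finiteness follows in the usual way. One works first with $(u+\eta)^s-\eta^s$, absorbs the sum outside a large finite set by the H\"older and Sobolev inequalities, and lets $\eta\to0$.

\begin{lem}\label{lem:interp}
Let $c_3=\frac14$ and $c_N=\frac1{2N}$ for $N\ge4$. For $0\le f\in D^{1,2}$,
\[
\|f\|_r^r\le\bigl(E(f)/\Sigma\bigr)^{r/2}+c_NE(f^{r/2}).
\]
\end{lem}

\begin{proof}
We may assume that $f$ has finite support. For $x\in\mathbb R^N$ let $K\in\Z^N$ have independent coordinates, with $K_i=\lfloor x_i\rfloor$ with probability $\cos^2\frac\pi2\{x_i\}$ and $K_i=\lfloor x_i\rfloor+1$ otherwise. Put $Z=f(K)^2$ and $F(x)=(\EE Z)^{1/2}$. We have
\[
\int_0^1\Bigl|\frac d{dx}\bigl(a^2\cos^2\tfrac{\pi x}2+b^2\sin^2\tfrac{\pi x}2\bigr)^{1/2}\Bigr|^2dx=\frac{\pi^2}8(a-b)^2 .
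\]
Minkowski's inequality then gives $\int|\nabla F|^2\le\frac{\pi^2}8E(f)$, so $\int F^r\le(E(f)/\Sigma)^{r/2}$. With $\kappa=r/2$,
\[
\|f\|_r^r-\int F^r=\int\bigl(\EE Z^\kappa-(\EE Z)^\kappa\bigr)dx .
\]

For $N=3$, H\"older's inequality bounds the integrand by $2\Var(f(K)^3)$. The Efron--Stein inequality bounds the integral of this variance by $\frac18E(f^3)$.

For $N\ge4$ we have $1<\kappa\le2$. By \cite{LO}, the functional $\EE Z^\kappa-(\EE Z)^\kappa$ on a product space is at most the sum of the expectations of its versions in each variable. So it suffices to treat one edge, with $Z=1\pm z$ at its ends. Put $p_j=\binom{2j}j4^{-j}$. Since $\frac1{2N}=\frac{\kappa-1}{4\kappa}$, the required inequality is
\[
\sum_{j\ge1}\binom\kappa{2j}(1-p_j)z^{2j}\le\frac{\kappa-1}{2\kappa}\sum_{j\ge1}\Bigl(\binom\kappa{2j}+\Bigl|\binom{\kappa/2}j\Bigr|\Bigr)z^{2j}.
\]
It holds term by term, because $(j+1)p_j\ge1$ and therefore
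\[
\prod_{i=2}^j\Bigl(1-\frac\kappa{2i-1}\Bigr)^{-1}\ge(2jp_j)^\kappa\ge1+\kappa(1-2p_j).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:compact}
For $q\ge2^*$, every minimizing sequence $\{u_n\}$ with $\|u_n\|_q=1$ has, after translations, a subsequence converging in $D^{1,2}$ to a minimizer.
\end{cor}

\begin{proof}
For $q>2^*$ this is \cite[Theorem 1]{HL}. For $q=2^*$, Lemma \ref{lem:interp} and $S<\Sigma$ give $\liminf\|u_n\|_\infty>0$. This is the only point where the Br\'ezis--Lieb argument of \cite[Section 5]{HL} uses $q>2^*$.
\end{proof}

\begin{lem}\label{lem:green}
We have $S\|G\|_{\ell^q(\Z^N\setminus\{0\})}\le g$, where
\[
g=0.54,\ 0.37,\ 0.30,\ 0.257,\ 0.238,\ 0.22\qquad\text{for }N=3,\dots,8,
\]
and $g=(2N+3^{r/2})^{1/r}/(2N-3)$ for $N\ge9$. In particular $g<\frac14$ for $N\ge7$.
\end{lem}

\begin{proof}
By reflection, $G(2e_1)\le G(e_1+e_2)$. The equation at $e_1$ and the maximum principle then give $G(x)\le\gamma_2G(0)$ for $|x|_1\ge2$, where $\gamma_2=\frac{2N\gamma-1}{2N-2}$. Put $f=\min(G/G(0),\gamma_2)$. Testing the equation of $G$ and using \eqref{eq:sv},
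\[
E(f)\le\frac{\gamma_2}{G(0)},\qquad E(f^{r/2})\le\frac{r^2}{4(r-1)}\frac{\gamma_2^{r-1}}{G(0)} .
\]
For $N\le6$ we use the bound $(2N\gamma^r+\|f\|_r^r)^{1/r}$ and estimate $\|f\|_r$ by Lemma \ref{lem:interp}. For $N\ge7$ the Sobolev inequality gives $SG(0)\|f\|_q\le\sqrt{\gamma_2}$, and hence the bound $(2N\gamma^r+\gamma_2^{r/2})^{1/r}$. It remains to show $\gamma\le\frac1{2N-3}$ for $N\ge9$.

Choose a random orthant, and let $(X_k)$ move from $0$ outwards in it, in a uniformly random coordinate direction at each step. Put $P_k=\max_x\mathbb P(X_k=x)$. Thomson's principle \cite[Chapter 2]{LP}, applied to the flow of this path, gives
\[
2NG(0)\le\sum_{k\ge0}\Bigl(1+\frac{\min(k,N)}N\Bigr)P_k .
\]
Here $P_k$ is nonincreasing, $P_k\le k!(2N)^{-k}$, and $P_k=2^{-N}N^{-k}k!/(j!)^N$ for $k=jN$. For $N\ge9$ the terms with $k\ge5$ therefore contribute less than $2(2N)^{-3}$. Adding the first five terms gives $2NG(0)\le1+\frac1{2N-4}$, as required.
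\end{proof}

\section{Symmetry and Concentration}

Put $\theta_q=(q-1)^{-1/\delta}$. This number decreases with $q$, while $\theta_q^{1/q}$ and $(q-2)\theta_q$ increase.

\begin{lem}\label{lem:sym}
For $N\ge7$, every minimizer $u$ is symmetric after a translation. So is then every solution in $D^{1,2}$ of \eqref{eq:lin} with $U=u$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:interp} to $f=u^{2/r}$. By \eqref{eq:power} and H\"older's inequality, $E(f)\le\frac{(N-2)^2}{N(N-4)}S\|f\|_r^2$. Thus
\[
\frac S{2N\|u\|_2^2}\ge1-\Bigl(\frac{(N-2)^2}{N(N-4)\Sigma G(0)}\Bigr)^{r/2}\ge0.384\Bigl(1-\frac2N\Bigr).
\]
For $N=7$ the middle expression is $0.2750\ldots$; for $N\ge8$ use the bounds on $\Sigma$ and $G(0)$ from Section 2. Hence $\frac12\|u\|_2^2\le0.163(r-2)S$.

The second variation at $u$ gives, for bounded $\varphi$,
\[
(q-2)S\Var_\mu(\varphi)\le\sum_{\{x,y\}:\,x\sim y}u(x)u(y)(\varphi(x)-\varphi(y))^2 .
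\]
Translate $u$ so that, for each $i$, both $m_\pm=\mu(\pm x_i\ge1)$ are at most $\frac12$. Take $\varphi=1_{\{\pm x_i\ge1\}}$ and $\varphi=\operatorname{sign}x_i$. The sums $c_\pm=\sum_{x_i=0}u(x)u(x\pm e_i)$ satisfy $(c_+^2+c_-^2)^{1/2}\le\frac12\|u\|_2^2$. With $\lambda=\max(1,\frac{q-2}{0.8})$ we get
\[
\lambda m_\pm(1-m_\pm)\le0.163,\qquad\lambda\bigl(m_++m_--(m_+-m_-)^2\bigr)\le0.163\sqrt2 .
\]
The first inequality gives $\lambda m_\pm\le0.2051$. The second then gives $\lambda(m_++m_-)<0.255$. Since $\theta_{2.8}>0.1278$, it follows that $m_++m_-<2\theta_q$.

Let $\sigma$ be the reflection $x_i\mapsto-x_i$. On $\Omega=\{x_i\ge1\}$ the function $\phi=u-u\circ\sigma$ solves $-\Delta\phi=W\phi$ with zero boundary values, where
\[
W=(q-1)S\int_0^1(su+(1-s)u\circ\sigma)^{q-2}ds .
\]
By convexity, $\|W\|_{\ell^{1/\delta}(\Omega)}\le(q-1)S(\frac{m_++m_-}2)^\delta<S$. Testing with $\phi1_\Omega$ and using the H\"older and Sobolev inequalities gives $\phi=0$. So $u$ is even in each variable, and $\mu(x_i\ge1)<\theta_q$.

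The same argument on $\Omega=\{x_i>|x_j|\}$, with $\sigma$ the transposition of $x_i$ and $x_j$, shows that $u$ is symmetric. It also applies to $\phi-\phi\circ\sigma$ when $\phi$ solves \eqref{eq:lin}.
\end{proof}

Call a minimizer \emph{centered} if it is maximal at $0$ (for $N\le6$) or symmetric (for $N\ge7$). Let $E'$ be the energy without the $2N$ edges at the origin, and put
\[
S'=\inf\bigl\{E'(w):\ w\in D^{1,2}\text{ symmetric},\ \|w\|_{\ell^q(\Z^N\setminus\{0\})}=1\bigr\}.
\]
Set $R=1$ for $N\le6$ and $R=S'/S$ for $N\ge7$. For a centered minimizer write $t=1-\mu(0)$.

\begin{lem}\label{lem:crit}
(1) If $t^\delta<R/(q-1)$ for every centered minimizer, then Theorem \ref{thm:main} holds.

(2) Let $f_R(t)=t^{1/q}(1-t^\delta/R)(1-t)^{-1/q'}$. Every centered minimizer satisfies $f_R(t)\le g$ and $f_1(1-t)\le g$.
\end{lem}

\begin{proof}
(1) Let $u,v$ be centered, with $u(0)\le v(0)$, and let $\phi=u-v$. Then $\phi_+(0)=0$ and
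\[
RS\|\phi_+\|_q^2\le E(\phi_+)\le(q-1)S\sum u^{q-2}\phi_+^2\le(q-1)St^\delta\|\phi_+\|_q^2 .
\]
So $u\le v$, and hence $u=v$. Uniqueness also gives symmetry for $N\le6$. The same estimate shows that a solution of \eqref{eq:lin} with $\phi(0)\le0$ is nonpositive. Pairing \eqref{eq:lin} with $U$ gives $\sum U^{q-1}\phi=0$, so $\phi=0$.

(2) Write $u=Su(0)^{q-1}G+w$ with $w=SG*(u^{q-1}1_{\{x\ne0\}})$. Taking norms on $\Z^N\setminus\{0\}$, we have $RS\|w\|_q^2\le E(w)\le St^{1/q'}\|w\|_q$. Hence $t^{1/q}\le g(1-t)^{1/q'}+t^{1/q'}/R$. Evaluating at $0$ instead gives $(1-t)^{1/q}\le(1-t)^{1/q'}+gt^{1/q'}$.
\end{proof}

For $R\ge1$, $f_R(t)$ increases with $q$ and with $R$. Its derivative in $t$ has the sign of $R(1+(q-2)t)-(q-1)t^\delta$. Thus $f_1$ first increases and then decreases, and $f_R$ is increasing if $R\ge(q-1)2^{1-\delta}/q$.

\begin{proof}[Proof of Theorem \ref{thm:main} for $N\le6$]
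Let $t_1=0.066,\ 0.1,\ 0.1,\ 0.077$ for $N=3,4,5,6$. Apply Lemma \ref{lem:interp} to $u$ and use \eqref{eq:power} with $s=r/2$. Since $\|u\|_r\ge1$,
\[
\mu(0)^\delta\ge\frac{4(r-1)G(0)}{r^2c_N}\bigl(1-(\Sigma G(0))^{-r/2}\bigr).
\]
The right side exceeds $0.164$, $0.369$, $0.409$, $0.426$, respectively. So $1-t>t_1$.

For the exponent $r$, both $f_1(t_1)$ and $f_1(\frac12)$ exceed $g$. Hence $f_1>g$ on $[t_1,\frac12]$ for all $q\ge r$, and Lemma \ref{lem:crit}(2) forces $t<t_1$. Using it once more,
\[
t^{1/q}\le g/(1-t_1^{2/N})<\theta_r^{1/r}\le\theta_q^{1/q}.
\]
So Lemma \ref{lem:crit}(1) applies.
\end{proof}

\section{Entropy Inequalities}

We write $H$ for Shannon entropy and $\KL$ for relative entropy. Their versions for Bernoulli parameters are $h(s)$ and $\kl(s|s')$. Let $\cE(y)=\sum_k(y_{k+1}-y_k)^2$. For a finitely supported even probability vector $\rho$ on $\Z$, put
\[
m=1-\rho_0,\qquad\Psi(\rho)=\log\frac{\cE(\rho^{1/q})}2+(2-\delta)H(\rho).
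\]

Let $y\ge0$ be symmetric and finitely supported, with $\|y\|_q=1$. Let $X$ have law $\nu=y^q$, and let $\rho$ be the conditional law of $X_1$ given $X'=(X_2,\dots,X_N)$. Then $E(y)=N\,\EE[\nu(X')^{-\delta}\cE(\rho^{1/q})]$, where $\nu(X')$ denotes the marginal. Jensen's inequality gives
\begin{equation}\label{eq:ent}
\log\frac{E(y)}{2N}\ge\EE\bigl[\Psi(\rho)+(N\delta-2)H(\rho)\bigr]+\delta\,\mathcal D,\qquad\mathcal D=H(X)-N\,\EE H(\rho).
\end{equation}
The chain rule gives $\mathcal D\ge0$, which is Han's inequality. The same proof applies to $E'$ when $y(0)=0$. In that case the two edges at $0$ are omitted from $\cE$ on the line $X'=0$, which we call the \emph{axis}.

Let $\tau=\frac23,\frac12,\frac25$ for $q$ in $(2,2.15]$, $(2.15,2.5]$, $(2.5,2.8]$, respectively. With $a=(\frac m{2-2m})^{1/q}$, define
\[
\psi_q(m)=\begin{cases}
\log\dfrac{(1-a)^2+\tau a^2}{1-m}+(2-\delta)m\log\dfrac{2-2m}m,&m\le0.323,\\[2mm]
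0.32-0.85\delta-0.9\delta^2,&m>0.323 .
\end{cases}
\]
This function is nonincreasing in $q$.

\begin{lem}\label{lem:line}
For $2<q\le2.8$ we have $\Psi(\rho)\ge\psi_q(m)$. On the axis, $\Psi(\rho)\ge0.2-\delta$.
\end{lem}

\begin{proof}
Let $y=(\rho/\max\rho)^{1/q}$, $M=\sum y_k^q$ and $J=\sum y_k^q\log(1/y_k)$. Then
\[
2e^\Psi=\cE F,\qquad\text{where }\cE=\cE(y),\quad F=Me^{(q+2)J/M}.
\]
Decreasing rearrangement on a half-line does not increase the energy. So when $\rho_0$ is maximal we may assume that $y_0\ge y_1\ge\cdots$.

\emph{Case $m\le0.323$.} Write $y_k=az_k$ for $k\ge1$, so that $\sum_{k\ge1}z_k^q=1$. We have to show
\[
(1-az_1)^2+a^2(z_1-z_2)^2\ge\bigl((1-a)^2+\tau a^2\bigr)e^{-(2-\delta)mH(z^q)} .
\]
Put $s=1-z_1^q$. Then $z_2\le s^{1/q}$ and $H(z^q)\ge h(\min(s,\frac12))$. So it suffices that
\begin{equation}\label{eq:tail}
B(1-z_1)+(z_1-z_2)^2+C\,h(\min(s,\tfrac12))\ge\tau,
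\end{equation}
where
\[
B=\frac{2(1-a)}a,\qquad C=\Bigl(\frac{(1-a)^2}{a^2}+\tau\Bigr)\frac{1-2^{-(2-\delta)m}}{\log2}.
\]
For $a\le0.1$ we have $B\ge18$. For $a\ge0.1$, in the three ranges of $q$, the pair $(B,C)$ is at least $(1.89,0.78)$, $(1.54,0.52)$, $(1.33,0.38)$.

For $s\ge\frac12$, \eqref{eq:tail} holds without its middle term. For $s\le\frac12$, use $x^2\ge2\vartheta x-\vartheta^2$ with $\vartheta=0.55,\ 0.4,\ \frac13$. This reduces \eqref{eq:tail} to
\[
(B-2\vartheta)s/q+2\vartheta(1-s^{1/q})-\vartheta^2+Ch(s)\ge\tau,
\]
which holds at the largest $q$ of each range, and hence throughout.

\emph{A bound for all $\rho$.} We have $F\ge\sum\Omega(y_k)$, where
\[
\Omega(z)=e^{3/4}z^q\bigl(\tfrac14+(q+2)\log\tfrac1z\bigr).
\]
The function $w=(-\Omega'')_+$ is nondecreasing on $[0,1]$. Moreover $\int_0^1w\le12.05$ and $4(\int_0^1\sqrt\Omega)^2\ge64.1/(q+2)^2$. The error formula for the trapezoid rule gives, for $z<z'$,
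\[
\frac{\Omega(z)+\Omega(z')}2\ge\frac1{z'-z}\int_z^{z'}\Omega-\frac3{32}(z'-z)\int_z^{z'}w .
\]
Sum this over the decreasing rearrangement of $(y_k)_{k\ge k_0}$, where $k_0\ge0$ is a maximum point. Each step is at most $\sqrt{\cE/2}$, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:wide}
\cE F\ge\frac{64.1}{(q+2)^2}-1.6\,\cE^{3/2}.
\end{equation}
If $k_0\ge1$ we may add $\Omega(1)\cE\ge0.529\,\cE$ to the right side, and also $F\ge2$. On the axis, use the first fact when $\cE\le e^{0.2-\delta}$ and the second otherwise. This gives $\Psi\ge0.2-\delta$.

\emph{Case $m>0.323$.} We claim that $F\ge3.26$ or $\cE F\ge2.8$. The lemma then follows, by using \eqref{eq:wide} when $\cE\le2e^{\psi_q(m)}/3.26$.

Note that $F\ge\sum\Omega_0(y_k)$ with $\Omega_0(z)=z^q(1+(q+2)\log\frac1z)$. Suppose first that $\rho_0$ is maximal. Then $F\ge(1-m)^{-1}y_1^{-(q+2)m}$ and $y_1\le a$. This gives $F\ge3.26$ if $m\le0.62$ or $y_1\le0.91$. If $y_1\ge0.91$, then $F\ge3+2\Omega_0(y_2)$. So either $y_2\ge0.23$ and $F\ge3.26$, or $\cE\ge0.94$ and $\cE F\ge2.8$.

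If instead the maximum is at $k_0\ge1$, apply $\Omega_0(z)\ge1-\frac53(1-z)^2$ at $k_0\pm1$. We get $F\ge\max(2,5-\frac53\cE)$, and the claim follows.
\end{proof}

For measures that vanish at the origin, Han's inequality can be improved.

\begin{lem}\label{lem:mark}
Let $q=2^*$ and $N\ge7$. Let $0<\omega<1$ and $A\in\mathbb R$, and put $\alpha=\frac1{N-1}\bigl(0.2-\delta-A+2\log\frac4{9\omega}\bigr)$. Suppose that for all $m\in[0,1]$
\begin{align}
\psi_q(m)+2\kl\bigl(\min(\tfrac m3,\omega)\,|\,\omega\bigr)&\ge A,\label{eq:k3}\\
\psi_q(m)+2\kl\bigl(\tfrac m2\,|\,\omega\bigr)-m\log\tfrac98+\alpha(1-m)&\ge A.\label{eq:k2}
\end{align}
Then
\[
N\log\frac{S'}{2N}\ge NA+2\log\Bigl(\frac94N\omega(1-\omega)^{N-1}\Bigr).
\]
\end{lem}

\begin{proof}
Take $y$ as in \eqref{eq:ent}, with $y(0)=0$. Let $n(x)$ be the number of nonzero coordinates of $x$, and put $k=n(X')+1$. Choose an index $I$ uniformly among the nonzero coordinates of $X$. Then
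\[
H(X)=H(X|I)+\EE\log(N/n(X)).
\]
Given $X'$, the mutual information of $X_1$ and $I$ is $h(m/k)-mh(1/k)$. Han's inequality, applied conditionally on $I$, therefore gives
\[
\mathcal D\ge\EE\log(N/n(X))-N\,\EE[h(m/k)-mh(1/k)].
\]
By symmetry, $\EE\varphi(n(X))=N\,\EE[\frac mk\varphi(k)]$ for any $\varphi$. In particular $\EE[m/k]=1/N$. Put $b_k=(k-1)\log\frac k{k-1}$, with $b_1=0$. Then \eqref{eq:ent} becomes
\begin{multline*}
N\log\frac{E'(y)}{2N}\ge2\log\Bigl(\frac94N\omega(1-\omega)^{N-1}\Bigr)\\
+N\,\EE\Bigl[\Psi+2\kl\bigl(\tfrac mk|\omega\bigr)+\tfrac{2m}k\bigl(b_k-\log\tfrac94\bigr)\Bigr].
\end{multline*}
For $k\ge3$ the bracket is at least $A$, by \eqref{eq:k3}. For $k=2$ it is at least $A-\alpha(1-m)$, by \eqref{eq:k2}. For $k=1$ we are on the axis, $m=1$, and the bracket is at least $A+(N-1)\alpha$. The two corrections cancel, because $\EE[(1-m)1_{\{k=2\}}]=(N-1)\mathbb P(k=1)$.
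\end{proof}

\section{Proof for Theorem \ref{thm:main}: $7\le N\le115$ or $q\ge2.1$}

Let first $7\le N\le115$. We use the following parameters.
\[
\begin{array}{c|cccccc}
N&7&8&9&10\text{--}11&12\text{--}14&15\text{--}19\\\hline
\omega&0.16&0.16&0.16&0.16&0.16&0.16\\
A&0&0.045&0.075&0.112&0.15&0.185\\
t_0&0.155&0.17&0.2&0.24&0.29&0.36
\end{array}
\]
\[
\begin{array}{c|ccccc}
N&20\text{--}29&30\text{--}49&50\text{--}80&81\text{--}100&101\text{--}115\\\hline
\omega&0.16&0.16&0.14&0.13&0.13\\
A&0.215&0.244&0.22&0.206&0.208\\
t_0&0.465&0.6&0.71&0.79&0.79
\end{array}
\]
In each column, \eqref{eq:k3} and \eqref{eq:k2} hold when $q$ and $\delta$ are computed from the smallest $N$, and the denominator of $\alpha$ from the largest. By monotonicity they hold for every $N$ in the column.

To bound $S$ from above, take $\Phi(x)=\prod_i\chi(x_i)$. Here $\chi(0)=1$, $\chi(\pm1)=b=0.043+\frac1{4N}$, and $\chi=0$ elsewhere. Then
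\[
\frac{E(\Phi)}{2N\|\Phi\|_r^2}=(1-2b+2b^2)\frac{(1+2b^2)^{N-1}}{(1+2b^r)^{N-2}}\le e^{-D/N},
\]
where $D=0.635$ for $N=7$ and $D=0.035N+0.33$ for $8\le N\le115$. The entries of the table satisfy
\begin{equation}\label{eq:table1}
NA+D+2\log\Bigl(\frac94N\omega(1-\omega)^{N-1}\Bigr)\ge N\log\frac{N+2}{N-2}+2\log t_0 .
\end{equation}
By concavity it is enough to check this at the two ends of each column. They also satisfy
\begin{equation}\label{eq:table2}
t_0\ge\frac12\Bigl(1-\frac2N\Bigr)^{N/2},\qquad\frac4{N+2}\,t_0^{1/r}(1-t_0)^{1/r-1}>g .
\end{equation}
By Lemma \ref{lem:mark} and \eqref{eq:table1}, for $q=r$ we have $R\ge R_0:=(r-1)t_0^{2/N}$.

Now let $q\ge r$. A symmetric function takes each of its values off the origin at least $2N$ times. Hence
\begin{equation}\label{eq:orbit}
S'(q)\ge(2N)^{\delta-2/N}S'(r).
\end{equation}
The normalized measure $\Phi^r$ has entropy at most $0.027N$. By Jensen's inequality, $\|\Phi\|_q^2\ge e^{-0.027N(\delta-2/N)}\|\Phi\|_r^2$. Since $\log2N-0.027N\ge2.25$, we obtain
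\begin{equation}\label{eq:R}
R\ge R_0\,e^{2.25(\delta-2/N)} .
\end{equation}
By \eqref{eq:table2}, the function $f_{R_0}$ with exponent $r$ is increasing and exceeds $g$ at $t_0$. So Lemma \ref{lem:crit}(2) gives $t<t_0$.

For $\delta\le\frac13$, the function $\log(q-1)=\log\frac{1+\delta}{1-\delta}$ has slope at most $2.25$. So for $q\le3$, \eqref{eq:R} gives $t^\delta<R/(q-1)$. For $q\ge3$ it gives $t^\delta/R<\frac12$. Then $t^{1/q}\le2g<\frac12\le\theta_q^{1/q}$ by Lemma \ref{lem:crit}(2). In both cases Lemma \ref{lem:crit}(1) applies.

Finally let $N\ge116$ and $q\ge2.1$. Here $\psi_r\ge-0.043$, so \eqref{eq:ent} and Lemma \ref{lem:line} give $S'(r)\ge2Ne^{-0.043}$. By \eqref{eq:orbit},
\[
R\ge e^{-0.043}\,232^{\,\delta-1/58}\ge\min(q-1,2).
\]
We conclude as above, with $t_0=1$.\qed

\section{Proof for the Remaining Case and Theorem \ref{thm:stab}}

Until the proof of Theorem \ref{thm:stab}, assume $N\ge116$ and $2^*\le q\le2.1$. Put
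\[
\beta=N\delta\ge2,\qquad c=(N-1)\delta\ge\max(2-\delta,115\delta),\qquad\Psi_c=\Psi+(\beta-2)H .
\]
Fix $n\ge2$. Let $\rho^*$ minimize $\Psi_c$ among even probability vectors supported in $[-n,n]$. Write $m^*=1-\rho_0^*$, $z_k=(\rho_k^*/\rho_0^*)^{1/q}$ and $L_k=\log(\rho^*_0/\rho^*_k)$.

\begin{lem}\label{lem:star}
We can choose $\rho^*$ so that $z_k\le0.051$ for $k\ne0$, $\sqrt{m^*}\le0.0725$, and
\[
c^2\sum_k\rho_k^*L_k^2\le0.34\beta,\qquad\log\frac S{2N}\le\Psi_c(\rho^*)+0.18\,\delta .
\]
\end{lem}

\begin{proof}
The point mass at $0$ shows that $\Psi(\rho^*)\le0$. So $m^*<0.04$ by Lemma \ref{lem:line}. We may thus assume that $z_k$ is nonincreasing for $k\ge0$, and then $z_1<0.16$. Moreover $z_k>0$ for $k\le n$, since raising the first zero value would lower the energy to first order. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
w_k:=c\rho_0^*z_k^{q-1}L_k=\frac2q\cdot\frac{\Delta z_k+2(1-z_1)z_k^{q-1}}{\cE(z)},\qquad1\le k\le n .
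\end{equation}
Since $\cE(z)\ge2(1-z_1)^2$, it follows that
\[
w_1\le\frac{1+z_2}{q(1-z_1)^2},\qquad\sum_{k\ge2}w_k\le\frac{z_1+2\sum_{k\ge2}z_k^{q-1}}{q(1-z_1)^2}.
\]
The first inequality gives $z_1<0.06$. The second then gives $z_2<0.002$ and $\sum_{k\ge2}w_k<0.04$. Returning to the first, now with $\rho_0^*\ge(1+2z_1^2+10^{-5})^{-1}$, we get $z_1\le0.051$, and $z_1\le0.043$ if $\delta\ge0.02$. In each step the worst case is the smallest permitted value of $c$. The bound on $m^*$ follows, and
\[
c^2\sum\rho_k^*L_k^2=2c\sum_{k\ge1}w_kz_kL_k\le0.34c .
\]
Testing $S$ with $\prod_i(\rho^*_{x_i})^{1/q}$ and using $\log x\le x-1$, we have
\[
\log\frac S{2N}-\Psi_c(\rho^*)\le(N-1)\sum\rho_k^*\bigl(e^{\delta L_k}-1-\delta L_k\bigr)=2\delta\sum_{k\ge1}w_kz_kL_k\,\varphi(\delta L_k),
\]
where $\varphi(x)=(e^x-1-x)/x^2$. The function $z\log\frac1z\cdot\varphi((q-2)\log\frac1z)$ increases on the range in question. The preceding bounds therefore give $0.18\,\delta$.
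\end{proof}

Define
\[
\Psi^0=\Psi_c-\Psi_c(\rho^*),\qquad V(\rho)=1-\langle\sqrt\rho,\sqrt{\rho^*}\rangle^2,\qquad\Gamma(V)=\frac{2V}{1+26V}.
\]

\begin{lem}\label{lem:random}
Let $\rho$ be a random even probability vector on $[-n,n]$, with mean $\bar\rho$. Then
\[
\EE\bigl[\Psi^0(\rho)+\beta\KL(\rho|\bar\rho)\bigr]\ge\beta\,\Gamma(\bar V),\qquad\bar V=\EE V(\rho).
\]
\end{lem}

\begin{proof}
Call $\rho$ good if $m\le0.14$, and bad otherwise.

\emph{Bad vectors.} The vector with $y=(0.044,1,0.044)$ gives $\Psi_c(\rho^*)\le-0.035+0.03(\beta-2)$. A bad vector has $H\ge0.5$ and $\psi_q(m)\ge0.23$, and even $\psi_q(m)\ge0.26$ if $\delta\le0.02$. As $\beta\ge116\,\delta$, it follows that $\Psi^0\ge0.145\beta$.

The variational formula for relative entropy gives
\[
0.145+\kl(m|\bar m)\ge m\log(1+0.156/\bar m),\qquad\bar m=\EE m .
\]
Here $V\le1-(1-m)(1-m^*)\le1.033m$. Also $\bar m\le(\sqrt{\bar V}+0.0725)^2$, by the triangle inequality for angles. For $0\le x\le1$,
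\[
\log\Bigl(1+\frac{0.156}{(x+0.0725)^2}\Bigr)\ge\frac{2.066}{1+26x^2}.
\]
Hence every bad vector satisfies
\begin{equation}\label{eq:bad}
\Psi^0+\beta\KL(\rho|\bar\rho)\ge\beta\max\Bigl(\frac{2V(\rho)}{1+26\bar V},\ 0.145\Bigr).
\end{equation}

\emph{Good vectors.} Suppose that $\rho$ is always good. Put $\xi=(\sqrt{\rho_k})_{k\ne0}$, define $\xi^*$ and $\bar\xi$ likewise, and let $d=|\xi-\xi^*|$. Then
\[
d\le0.382,\qquad|m-m^*|\le0.447d,\qquad V\le\bigl|\xi-\sqrt{\rho_0/\rho_0^*}\,\xi^*\bigr|^2\le1.04d^2 .
\]
Let $y=\rho^{1/q}$ and $\chi=(\rho^*)^{1/q}$. By the Cauchy--Schwarz inequality, $(\cE(y)/\cE(\chi))^{1/2}\ge1-Y$, where
\[
Y=1-\frac{\langle-\Delta\chi,y\rangle}{\cE(\chi)}=\ell_0\Bigl(1-\frac{y_0}{\chi_0}\Bigr)+\sum_{0<|k|\le n}\ell_k\Bigl(\frac{y_k}{\chi_k}-1\Bigr).
\]
The coefficients are $\ell_0=2(1-z_1)/\cE(z)\le1.054$ and $\ell_k=z_k\Delta z_k/\cE(z)$. By \eqref{eq:EL}, $\ell_k\ge0$, and $\sum_{k\ne0}\ell_k/z_k\le\ell_0$. Hence $-0.06\le Y\le0.375$.

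Now use the concavity of $\xi_k\mapsto\xi_k^{2/q}$, the bound $1-(1-x)^{1/q}\le x/q+0.14x^2$ for $|x|\le0.15$, and \eqref{eq:EL}. They give
\[
Y\le\langle v,\xi-\xi^*\rangle+0.56d^2,\qquad v_k=c\,\xi_k^*L_k,\quad|v|^2\le0.34\beta .
\]
On the range of $Y$ we have $2\log(1-Y)\ge-2Y-1.36Y^2$, and this quadratic decreases on $[-0.06,\infty)$. Therefore
\begin{equation}\label{eq:en}
\log\frac{\cE(y)}{\cE(\chi)}\ge-2\langle v,\xi-\xi^*\rangle-1.3\beta d^2 .
\end{equation}

Next, $H=-(1-m)\log(1-m)-\sum\xi_k^2\log\xi_k^2$, and evenness gives $\xi_k^2\le|\xi|^2/2$. Put $\bar d=|\bar\xi-\xi^*|$. Taylor's formula, with Jensen's inequality in the integral remainder, yields
\begin{equation}\label{eq:H}
c\bigl(H(\bar\rho)-H(\rho^*)\bigr)\ge2\langle v,\bar\xi-\xi^*\rangle+cK(\bar d)\bar d^{\,2},
\end{equation}
where
\[
K(x)=\log\frac2{(0.0725+x/3)^2}-2.13 .
\]
We have $\bar\xi_k\ge\EE\xi_k$ and $L_k\ge K(0)$ for $k\ne0$. Moreover
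\[
x^2:=\EE d^2=\bar d^{\,2}+2\langle\xi^*,\bar\xi-\EE\xi\rangle .
\]
Finally, $\EE\KL(\rho|\bar\rho)=H(\bar\rho)-\EE H(\rho)$ and $0.991\beta\le c\le\beta$. Adding \eqref{eq:H} to the expectation of \eqref{eq:en}, we get
\[
\EE[\Psi^0+\beta\KL(\rho|\bar\rho)]\ge\beta\bigl(0.991K(x)-1.3\bigr)x^2\ge\beta\,\Gamma(1.04x^2)\ge\beta\,\Gamma(\bar V).
\]
The second inequality holds for $0\le x\le0.382$.

\emph{The general case.} Let $\bar V_g$ be the conditional mean of $V$ on the good event. Replacing $\bar\rho$ by the conditional mean of $\rho$ on that event can only lower the conditional mean of $\KL$. So the good vectors contribute at least $\beta\Gamma(\bar V_g)$ on average. If $\bar V_g\le\bar V$, combine this with the first bound in \eqref{eq:bad}. Otherwise use the second, since $\Gamma$ is increasing and $\Gamma<0.145$.
\end{proof}

\begin{lem}\label{lem:overlap}
Let $y_\pm\in D^{1,2}$ be nonnegative, nonzero and symmetric, and let $M_\pm=\|y_\pm\|_q^q$. Then
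\[
\sum_\pm M_\pm\Bigl(\frac1\delta\log\frac{E(y_\pm)}{S\|y_\pm\|_q^2}+0.18\Bigr)\ge1.245\Bigl(\min M_\pm-\sum_x(y_+y_-)^{q/2}\Bigr).
\]
\end{lem}

\begin{proof}
By density we may assume that $y_\pm$ are supported in $[-n,n]^N$. Consider one such function $y$, with $\|y\|_q=1$, and let $X$ have law $\nu=y^q$. Let $\rho_j$ be the law of $X_j$ given all other coordinates, and $\bar\rho_j$ its law given $X_{<j}$. The chain rule gives $\mathcal D=\sum_j\EE\KL(\rho_j|\bar\rho_j)$. Apply Lemma \ref{lem:random} conditionally on $X_{<j}$. Then \eqref{eq:ent} and Lemma \ref{lem:star} give
\[
\frac1\delta\log\frac{E(y)}S+0.18\ge\sum_j\EE\,\Gamma(\bar V_j),\qquad\bar V_j=\EE[V(\rho_j)\,|\,X_{<j}].
\]

Let $P_i$ be the orthogonal projection onto $\sqrt{\rho^*}$ in the $i$th variable, and put $l=N-j+1$. Let $\zeta$ be the square root of the conditional law of $X_{\ge j}$. By symmetry,
\[
\bar V_j=\Bigl\langle\zeta,\frac1l\sum_{i\ge j}(1-P_i)\zeta\Bigr\rangle .
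\]
This operator has spectrum in $\{0,\frac1l,\dots,1\}$, and $\Gamma$ is concave and increasing. Hence
\[
\Gamma(\bar V_j)\ge\Gamma(1/l)\,\langle\zeta,(1-P_j\cdots P_N)\zeta\rangle .
\]
Take expectations and average over permutations of the coordinates. With $P=P_1\cdots P_N$ we get $\EE\Gamma(\bar V_j)\ge\frac lN\Gamma(1/l)\|(1-P)\sqrt\nu\|^2$. For $N\ge116$,
\[
\frac1N\sum_{l=1}^Nl\,\Gamma(1/l)=\frac1N\sum_{l=1}^N\frac{2l}{l+26}\ge1.245 .
\]
Finally, $P$ has rank one. So $\sum_\pm\|(1-P)y_\pm^{q/2}\|^2$ is at least the smaller eigenvalue of the Gram matrix of $y_\pm^{q/2}$. That eigenvalue is at least $\min M_\pm-\sum(y_+y_-)^{q/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $N\ge116$, $q\le2.1$]
Suppose that $u\ne v$ are symmetric minimizers. Put
\[
\varepsilon=q-2,\qquad\bar u=\frac{u+v}2,\qquad b=\frac{u-v}{u+v},\qquad M=\|\bar u\|_q^q .
\]
Let $\EE$ denote expectation under $\bar u^q/M$, so that $\EE(1\pm b)^q=1/M$. Lemma \ref{lem:overlap} applied to $u,v$ gives $M\ge0.71$. Since $1/M\ge1+\EE b^2$, this implies
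\begin{equation}\label{eq:M}
\log M\le-0.838\,\EE b^2 .
\end{equation}

We now extrapolate. Put $g_\pm=(1\pm\lambda b)_+$, $y_\pm=\bar ug_\pm$ and $n_\pm=\EE g_\pm^q$. Choose $\lambda>1$ so that $n_++n_-=3.7$. Write
\[
s=\lambda|b|,\qquad\sigma=1+s,\qquad\varsigma=(1-s)_+ .
\]
The function $\frac12(\sigma^q-\varsigma^q)$ is convex in $s$, and vanishes at $0$ with slope $q$. So the mean-zero variable $\frac\lambda2((1+b)^q-(1-b)^q)$ has absolute value between $qs$ and $\frac12(\sigma^q-\varsigma^q)$. Subtracting it from $g_+^q$ and adding it to $g_-^q$ gives
\begin{equation}\label{eq:nmin}
\min n_\pm\ge\EE[\varsigma^q+qs]\ge1 .
\end{equation}

Testing the equations of $u$ and $v$ with $y_\pm$ gives $E(y_\pm)\le SMe_\pm$, where $e_\pm=\EE[(A\pm\lambda B)g_\pm]$. Here $A$ and $B$ are the even and odd parts of $(1+b)^{q-1}$. The binomial series shows that
\[
A\le1+(2^\varepsilon-1)b^2,\qquad|B|\le(q-1)|b|-0.165\,\varepsilon|b|^3 .
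\]
Since $0.72(\sigma-2)\le0.165\,s\sigma$, we obtain
\[
e_++e_-\le\EE\bigl[(1+(q-1)s)\sigma+(1-(q-1)s)\varsigma\bigr]+3.02\,\delta\,\EE b^2 .
\]

Apply Lemma \ref{lem:overlap} to $y_\pm$, and use $n_\pm\log(e_\pm/n_\pm)\le e_\pm-n_\pm$. This gives
\begin{multline*}
\sum_\pm\Bigl(\frac{e_\pm-n_\pm}\delta+n_\pm\log n_\pm+0.18n_\pm\Bigr)+3.7\log M\\
\ge1.245\bigl(\min n_\pm-\EE(\sigma\varsigma)^{q/2}\bigr).
\end{multline*}
By \eqref{eq:M}, the term $3.7\log M$ absorbs $3.02\,\EE b^2$. By convexity and $\min n_\pm\ge1$,
\[
\sum_\pm(n_\pm\log n_\pm+0.18n_\pm)\le1.731(n_++n_--2)+0.478\Bigl(\frac{n_++n_-}2-\min n_\pm\Bigr).
\]
Together with \eqref{eq:nmin}, this yields $\EE\,Q(s)\ge0$, where
\begin{align*}
Q(s)={}&\frac{(1+(q-1)s)\sigma+(1-(q-1)s)\varsigma-\sigma^q-\varsigma^q}\delta+1.731(\sigma^q+\varsigma^q-2)\\
&+0.478\Bigl(\frac{\sigma^q-\varsigma^q}2-qs\Bigr)-1.245\bigl(\varsigma^q+qs-(\sigma\varsigma)^{q/2}\bigr).
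\end{align*}

We claim that $Q(s)<0$ for all $s>0$. For $s\le1$ we have
\begin{gather*}
\sigma^q+\varsigma^q-2\ge(2^q-2)s^2,\qquad\tfrac12(\sigma^q-\varsigma^q)-qs\le0.05s^2,\\
\varsigma^q+qs-(\sigma\varsigma)^{q/2}\ge2s^2 .
\end{gather*}
These give $Q(s)\le(2.2-2.49)s^2$. For $s\ge1$, we have $\sigma^\varepsilon\ge1+\varepsilon\log\sigma+\frac{\varepsilon^2}2\log^2\sigma$, so
\[
Q(s)\le q(\sigma-1)(\sigma-1.723)+1.97\sigma^2-3.462-(2-0.97\varepsilon)\sigma^2\Bigl(\log\sigma+\frac\varepsilon2\log^2\sigma\Bigr).
\]
The right side is convex in $\varepsilon$. For $\varepsilon=0$ and $\varepsilon=0.1$ it is below $-0.05$ on $\sigma\ge2$; the closest case is $\varepsilon=0.1$, $\sigma\approx2.63$. This proves the claim. Since $b\not\equiv0$, we have a contradiction.

If $\phi\ne0$ solves \eqref{eq:lin}, it is symmetric by Lemma \ref{lem:sym}. Repeat the argument with $\bar u=U$, $M=1$, $b=\phi/U$, $A=1$ and $B=(q-1)b$, choosing $\lambda>0$ so that $n_++n_-=3.7$. Now \eqref{eq:nmin} follows from $\EE b=0$, and the error term involving $\EE b^2$ is absent. We reach the same contradiction.
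\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
After a translation, write $f=\lambda U+\phi$ with $\phi$ orthogonal to $U$ for $E$, that is, $\sum U^{q-1}\phi=0$. Then $\|f\|_q\ge|\lambda|$, so $E(f)-S\|f\|_q^2\le E(\phi)$. This is the upper bound.

For the lower bound we follow \cite{BE}. On the orthogonal complement of $U$, consider the form
\[
E(\phi)-(q-1)S\sum U^{q-2}\phi^2 .
\]
It is nonnegative by minimality, and has no null vector by Theorem \ref{thm:main}. It is a compact perturbation of $E$, because $U^{q-2}\in\ell^{1/\delta}$. Hence it is at least $C_0E(\phi)$ for some $C_0>0$.

If the lower bound failed, there would be $f_n$ with $\|f_n\|_q=1$ for which the ratio of the deficit to the infimum tends to $0$. This is a minimizing sequence. By Corollary \ref{cor:compact} and Theorem \ref{thm:main}, we may assume that $f_n=\lambda_nU+\phi_n$ as above, with $\lambda_n\to1$ and $E(\phi_n)\to0$. Taylor expansion of $\|\cdot\|_q^2$ gives
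\[
E(f_n)-S\|f_n\|_q^2\ge(C_0+o(1))E(\phi_n),
\]
a contradiction.
\end{proof}

\end{document}
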